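\documentclass[amssymb,amsmath,aps,nofootinbib,12pt]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{How Much Can Flow? Sharp Bounds for the Average Holographic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoot proposed that holography is a property of the mean flow of entropy, and conjectured that the apparent horizon holds the whole history of the universe. We determine how much entropy such a flow can carry. Suppose that the squared entropy flux across a light-sheet is at most $\alpha$ times the null energy, as it is for thermal radiation of bounded temperature. With no assumption on gradients, symmetry or boundary values, we prove that $S\le (A/4)\sqrt{\alpha Z/\pi}$, where $Z=\ln\kappa+\frac94\ln\ln\kappa+O(1)$ and $\kappa$ is the clumping factor of the flux. An explicit cosmology shows that both terms of $Z$ are optimal. When the gradient condition of Flanagan, Marolf and Wald is added, we find the best constant in closed form. It is always less than half of theirs, and it decides exactly when their hypotheses imply the Bousso bound. Both results bound the entropy of an observer's past by the area of the apparent horizon. For the infinite future the first condition alone is not enough, even with a positive cosmological constant.
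\end{abstract}

\maketitle

\section{Introduction}

The idea that area limits entropy goes back to the black hole thermodynamics of the 1970s \cite{BH}. In the 1990s 't Hooft and Susskind made it a general principle \cite{HS}, and Fischler and Susskind carried it into cosmology \cite{FS}. Bousso gave it a covariant form \cite{Bousso}: the entropy $S$ that crosses a non-expanding null hypersurface, or light-sheet, of initial area $A$ should be at most $A/4$. We use Planck units, work in four dimensions, and assume the Einstein equation.

The first proofs, by Flanagan, Marolf and Wald (FMW) \cite{FMW}, describe entropy by a current $s^a$. We take this current to be causal and future-directed. For an affinely parametrized light ray with tangent $k^a$, write $s=|s_ak^a|$ and $T=T_{ab}k^ak^b$, and let a prime denote the affine derivative. The local hypotheses of FMW are a density condition and a gradient condition,
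\begin{align}
s^2&\le\alpha\,T, \label{D}\\
|s'|&\le\gamma\,T. \label{Gr}
\end{align}
They proved $S\le A/4$ when $(\pi\alpha)^{1/4}+(\gamma/\pi)^{1/2}=1$. After rescaling $s^a$, their theorem says that for all $\alpha,\gamma>0$
\begin{equation}
S\le C_{\rm FMW}A,\qquad C_{\rm FMW}=\tfrac14\left[(\pi\alpha)^{1/4}+(\gamma/\pi)^{1/2}\right]^2 . \label{FMW}
\end{equation}

Other proofs aim at the stronger inequality $S\le(A-A')/4$, where $A'$ is the final area. FMW obtained it from a nonlocal hypothesis that involves the distance to the end of each ray. Bousso, Flanagan and Marolf \cite{BFM} obtained it from $s'\le2\pi T$, provided $s=0$ on the initial surface. Strominger and Thompson \cite{ST} relaxed the proviso to $s\le-\theta/4$, where $\theta$ is the expansion. This still fails on an apparent horizon immersed in matter, where $\theta=0$ \cite{GL}. Pesci \cite{Pesci} assumed instead that the fluid is uniform over a minimum length. In quantum field theory the bound is proved for weak backreaction \cite{BCFM}, and beyond that regime it follows from the quantum focusing conjecture \cite{QFC}.

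Of these hypotheses, Eq.~(\ref{D}) is special because for a perfect fluid it is a condition on the thermodynamic state alone. Masoumi and Mathur \cite{MM} showed that it does not suffice. A fluid with entropy density proportional to $\sqrt\rho$ violates the Bousso bound in a sufficiently anisotropic universe, however small the coefficient. To our knowledge, no general estimate of the size of such violations has been given.

Smoot \cite{Smoot} proposed a mean entropy holographic principle, in which Gauss's theorem turns the entropy of a volume into a flow through its boundary. He conjectured that the apparent horizon encodes the past and future histories of the universe. His evidence was that an operation count and the horizon entropy are both near $10^{122}$. Gauss's theorem does not compare a flow with an area, so the proposal needs an inequality. We supply that inequality in optimal form, both without and with the gradient condition.

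\subsection{The Theorems}

Let $L$ be a light-sheet. Its rays leave a spacelike surface $B$ of finite area $A$ orthogonally with $\theta\le0$, and they stop at or before caustics. Let $d\mu$ be the affine length element times the cross-sectional area element. The entropy and its \emph{clumping factor} are
\begin{equation}
S=\int_L s\,d\mu,\qquad
\kappa=\frac{\int_L d\mu\,\int_L s^2\,d\mu}{\left(\int_L s\,d\mu\right)^2}\ \ge1 .
\end{equation}
Thus $\kappa$ is the mean square of the flux divided by the square of its mean. Any normalization of the affine parameters may be used. Define
\begin{equation}
Z(\kappa)=K+\tfrac94\ln K,\qquad K=3+\ln\kappa .
\end{equation}

\begin{theorem}[Mean holographic bound]\label{t1}
If the density condition (\ref{D}) holds on $L$, then
\begin{equation}
S\le\frac A4\sqrt{\frac{\alpha\,Z(\kappa)}{\pi}} . \label{main}
\end{equation}
This is optimal up to an additive constant in $Z$. For every $\alpha>0$ there is a flat Friedmann universe, obeying (\ref{D}), the dominant energy condition and the second law, with light-sheets on which $\kappa\to\infty$ and $S=(A/4)\sqrt{\alpha[Z(\kappa)-O(1)]/\pi}$.
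\end{theorem}

The gradient condition removes the logarithm. Put
\begin{equation}
\beta=\frac{\gamma}{\sqrt{4\pi\alpha}},\qquad
\tau_*=\int_0^{1/\beta}\frac{dx}{x^2-\beta x+1}=\frac{\arccos(\beta/2)}{\sqrt{1-\beta^2/4}} .
\end{equation}
The last expression is read as $1$ at $\beta=2$, and as ${\rm arccosh}(\beta/2)/\sqrt{\beta^2/4-1}$ for $\beta>2$.

\begin{theorem}[Best constant]\label{t2}
If (\ref{D}) and the one-sided condition $s'\le\gamma T$ hold on $L$, then
\begin{equation}
S\le CA-\frac{\gamma}{8\pi}A',\qquad C=\sqrt{\frac{\alpha}{4\pi}}\,F(\beta),\label{best}
\end{equation}
where
\begin{equation}
F(\beta)=\frac{\beta^2+1+(\beta^2-1)e^{-\beta\tau_*}}{2\beta}. \label{F}
\end{equation}
The supremum of $S/A$ equals $C$. This remains so if one requires the dominant energy condition, a conserved timelike $s^a$, and both (\ref{D}) and (\ref{Gr}) for every null vector in the space-time. Hence the FMW conditions imply the Bousso bound if and only if $C\le1/4$. Moreover $C<\frac12C_{\rm FMW}$ for all $\alpha,\gamma>0$.
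\end{theorem}

For example, $F(1)=1$, so $(\alpha,\gamma)=(\pi/4,\pi)$ lies on the exact boundary $C=1/4$. The pair quoted by FMW is $(1/16\pi,\pi/4)$.

\subsection{How much area does a history need?}

Take a smooth globally hyperbolic space-time, a smooth spacelike Cauchy surface $\Sigma_0$, and a later event $E$. The history of $E$ is the compact region $D=J^-(E)\cap J^+(\Sigma_0)$. For a $C^1$ current its entropy is what it starts with plus what it produces,
\begin{equation}
S_{\rm hist}(E)=S(\Sigma_0\cap D)+\int_D\nabla_as^a\,dV .
\end{equation}
Under the second law, $\nabla_as^a\ge0$, this is at least the entropy on every time slice of $D$.

Follow each light ray back from $E$ until it reaches $\Sigma_0$ or leaves $\partial J^-(E)$. A solid angle $d\Omega$ of rays has cross-section $r^2d\Omega$. Let $r_*$ be the largest value of $r$ on the ray, and set
\begin{equation}
A_H(E)=\int r_*^2\,d\Omega .
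\end{equation}
This is the area of the apparent horizon $\theta=0$ on the light cone. A ray that ends while still expanding contributes at its endpoint.

\begin{theorem}[Histories]\label{t3}
If (\ref{D}) holds on the past light cone of $E$, and $\kappa$ is the clumping factor of that cone, then
\begin{equation}
S_{\rm hist}\le\frac{A_H}{2}\sqrt{\frac{\alpha\,Z(\kappa)}{\pi}} . \label{hist}
\end{equation}
If (\ref{Gr}) holds as well, then $S_{\rm hist}\le2CA_H$. In an expanding Friedmann universe with total density $\rho\ge\Lambda/8\pi>0$, the two conditions give $S_{\rm hist}\le24\pi C/\Lambda$ at all times. Under (\ref{D}) alone, $S_{\rm hist}$ can diverge in such a universe, although $A_H\le12\pi/\Lambda$.
\end{theorem}

The logarithm is harmless in practice. A perfect fluid with entropy density $\sigma$ has $s^2/T=\sigma^2/(\rho+p)$. For radiation with $g$ effective species at temperature $\Theta$, this equals $2\pi^2g\Theta^2/45$ \cite{FMW}. With $g\le100$ and $\Theta\le10^{16}$~GeV we may take $\alpha=3\times10^{-5}$. By Theorem~\ref{t1}, a violation of $S\le A/4$ then needs $Z>10^5$, and hence
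\begin{equation}
\kappa>10^{43000}.
\end{equation}
This holds for any flow of such a fluid, including flows with shocks and sharp edges.

\section{Focusing and its Role}\label{focus}

We use the reduction to single rays of Ref.~\cite{FMW}. Let the affine parameter $\lambda$ run over $[0,\ell)$, where $\ell$ depends on the ray. Write the area element as $G(\lambda)^2dA$, with $dA$ the area element of $B$, so that $d\mu=G^2d\lambda\,dA$ and $\theta=2G'/G$. The Raychaudhuri equation reads
\begin{equation}
G''=-qG,\qquad q=4\pi T+\tfrac12\hat\sigma_{ab}\hat\sigma^{ab},\qquad G(0)=1,\quad G'(0)\le0, \label{ray}
\end{equation}
where $\hat\sigma_{ab}$ is the shear. In terms of $y=s\sqrt{4\pi/\alpha}$, the density condition gives
\begin{equation}
y^2\le q. \label{yq}
\end{equation}
In particular $G$ is concave and nonincreasing, with $0<G\le1$. The one-sided gradient condition, when assumed, gives
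\begin{equation}
y'\le\beta q. \label{ybeta}
\end{equation}

Let $\langle\cdot\rangle=A^{-1}\int_B(\cdot)\,dA$ denote the average over rays. Define
\begin{equation}
I=\left\langle\int_0^\ell yG^2d\lambda\right\rangle,\qquad z=4I^2,\qquad\hbox{so that}\qquad
S=AI\sqrt{\frac{\alpha}{4\pi}}=\frac A4\sqrt{\frac{\alpha z}{\pi}}. \label{z}
\end{equation}
Our upper bounds use only these relations. They therefore apply to any measurable family of rays, whether or not $B$ is smooth or connected.

\section{Averaging the Entropy Flow}

We prove the inequality in Theorem~\ref{t1}, which says $z\le Z(\kappa)$. The mechanism is that focusing is permanent. Entropy that has crossed a ray leaves it converging, and the convergence uses up area along the rest of the ray.

Put
\begin{equation}
V=\left\langle\int G^2d\lambda\right\rangle,\qquad U=\left\langle\int y^2G^2d\lambda\right\rangle,\qquad\hbox{so that}\qquad 4UV=\kappa z. \label{UV}
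\end{equation}
We may assume that $U$ and $V$ are finite and nonzero, since otherwise there is nothing to prove. Fix $c>0$ and $0<\eta\le1$. On each ray define
\begin{equation}
h=\min(G,\,G^2/\eta),\qquad Q(\lambda)=\int_0^\lambda y^2h\,d\lambda .
\end{equation}
Since $h\le G$, Eqs.~(\ref{ray}) and (\ref{yq}) give
\begin{equation}
Q(\lambda)\le G'(0)-G'(\lambda)\le-G'(\lambda). \label{Q}
\end{equation}
Apply the Cauchy--Schwarz inequality to the whole light-sheet:
\begin{equation}
I^2\le\left\langle\int\frac{y^2h}{Q+c}\,d\lambda\right\rangle\left\langle\int(Q+c)\,\frac{G^4}{h}\,d\lambda\right\rangle. \label{CS}
\end{equation}

The first integrand is the derivative of $\ln(Q+c)$. Using Jensen's inequality and then $h\le G^2/\eta$, the first factor is
\begin{equation}
\left\langle\ln\left(1+\frac{Q(\ell)}{c}\right)\right\rangle\le\ln\left(1+\frac{U}{\eta c}\right).
\end{equation}
In the second factor, $G^4/h=\max(G^3,\eta G^2)\le G^2$. The term with $c$ is therefore at most $cV$. By Eq.~(\ref{Q}), the term with $Q$ is at most
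\begin{equation}
\int_0^1\max(G^3,\eta G^2)\,dG=\frac14\left(1+\frac{\eta^4}{3}\right).
\end{equation}
Set $c=\delta/4V$ and use Eq.~(\ref{UV}). For all $\delta>0$ and $0<\eta\le1$ we obtain
\begin{equation}
z\le\left(1+\delta+\frac{\eta^4}{3}\right)\ln\left(1+\frac{\kappa z}{\delta\eta}\right). \label{master}
\end{equation}

It remains to solve for $z$. Since $Z\ge Z(1)>5$, we may assume $z\ge5$. Choose $\delta=1/z$ and $\eta=z^{-1/4}$. Then
\begin{equation}
\ln\left(1+\kappa z^{9/4}\right)\ge\frac{z}{1+4/(3z)}\ge z-\frac43 .
\end{equation}
Because $e^{-4/3}-e^{-5}>1/4$, it follows that $\kappa z^{9/4}\ge e^z/4$, that is,
\begin{equation}
z\le\ln\kappa+\ln4+\tfrac94\ln z. \label{impl}
\end{equation}
The tangent to the logarithm at $9/2$ gives $\frac94\ln z\le z/2+1.14$. Hence Eq.~(\ref{impl}) implies $z\le2K$. Substituting this back, and using $\frac{17}4\ln2<3$, we find
\begin{equation}
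z\le\ln\kappa+\tfrac{17}4\ln2+\tfrac94\ln K<Z(\kappa).
\end{equation}
This proves Eq.~(\ref{main}). Optimality is proved in Sec.~\ref{toy}.

The flux $s$ was only required to be measurable. The Raychaudhuri equation entered only through Eq.~(\ref{Q}), which also survives downward jumps of $G'$ at thin shells.

\subsection{Two variants}

The clumping factor can be replaced by a measure of size. Suppose the rays have finite affine length, and let $\Gamma=\sup_L\ell^2T$, which does not depend on their normalization. For a perfect fluid, $\ell^2T$ is $\rho+p$ times the square of the affine length measured in the local rest frame. Normalize every ray to $\ell=1$. Then $V\le1$ and $U\le4\pi\Gamma$, so $\kappa z\le16\pi\Gamma$. Either $z<1$ or $\kappa\le16\pi\Gamma$. Thus Eq.~(\ref{main}) holds with $\kappa$ replaced by $\max(1,16\pi\Gamma)$. In particular, violations of $S\le A/4$ of the kind found in Ref.~\cite{MM} grow at most like $\sqrt{\ln\Gamma}$.

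The density condition can also be averaged. Assume only that $T\ge0$, with $T>0$ wherever $s>0$. Let $\sqrt{\bar\alpha}=S^{-1}\int(s/\sqrt T)\,s\,d\mu$ be the entropy-weighted mean of $s/\sqrt T$. The Cauchy--Schwarz inequality gives $S\le\sqrt{\bar\alpha}\int\sqrt T\,d\mu$. Now apply Eq.~(\ref{main}) to the function $\sqrt T$, which obeys (\ref{D}) with $\alpha=1$. If $\kappa_T$ is the clumping factor of $\sqrt T$, the result is
\begin{equation}
S\le\frac A4\sqrt{\frac{\bar\alpha\,Z(\kappa_T)}{\pi}} .
\end{equation}
For radiation this involves the mean temperature in place of the maximum.

\section{Why Does a Gradient Condition Remove the Logarithm?}

Put $\xi=-G'/G$, so that $\xi'=\xi^2+q$ and $\xi\ge0$. The ratio $x=\xi/y$ measures the area lost per unit of entropy collected. A large entropy requires $x$ to stay small, so the flux must grow as the ray focuses. Under Eq.~(\ref{ybeta}) that growth causes further focusing, which drives $x$ up to $1/\beta$. We prove Theorem~\ref{t2} by computing the largest entropy that can still be collected from a given $x$. This is the value function method of dynamic programming \cite{Bellman}.

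\subsection{The value function}

The polynomial $P(x)=x^2-\beta x+1$ is positive on $[0,1/\beta]$. On that interval define $w$ by
\begin{equation}
Pw_x=2xw-1,\qquad w(1/\beta)=\beta/2. \label{ode}
\end{equation}
An integrating factor gives
\begin{equation}
w(x)-\frac\beta2=\int_x^{1/\beta}\frac{1-\beta t}{P(t)}\exp\left(-\int_x^t\frac{2t_1\,dt_1}{P(t_1)}\right)dt\ \ge0. \label{wint}
\end{equation}
Equation~(\ref{ode}) shows that $w_x(1/\beta)=0$, and its derivative is $Pw_{xx}=\beta w_x+2w$. Hence $w_x\exp(-\beta\int_0^x dt/P)$ is increasing and vanishes at $1/\beta$. It follows that $w_x\le0$.

Substitution in Eq.~(\ref{ode}) verifies the closed form
\begin{equation}
w(x)=\frac{1+x^2}{2\beta}-x+\frac\beta2+\frac{\beta^2-1}{2\beta}\,P(x)\exp\left(-\beta\int_x^{1/\beta}\frac{dt}{P}\right).
\end{equation}
In particular $w(0)=F(\beta)$, so $\beta/2\le w\le F(\beta)$.

\subsection{The upper bound}

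Since $\xi$ is nondecreasing, it can vanish only at the start of the ray or on an initial interval. On such an interval $q=0$, so $y=0$ and no entropy is collected. Where $\xi>0$, define
\begin{equation}
W=\begin{cases}G^2\,w(\xi/y),& y>\beta\xi,\\ \beta G^2/2,& y\le\beta\xi.\end{cases}
\end{equation}
The two expressions join with a continuous derivative because $w_x(1/\beta)=0$. We claim that
\begin{equation}
W'\le-yG^2. \label{mono}
\end{equation}
Where $y\le\beta\xi$, this follows from $W'=-\beta\xi G^2$. That is the regime $s\le-\gamma\theta/8\pi$ treated in Refs.~\cite{BFM,ST}. Where $y>\beta\xi$ we have $0<x<1/\beta$. Using first (\ref{ybeta}) and then (\ref{yq}),
\begin{equation}
x'=\frac{\xi^2+q-xy'}{y}\ge\frac{\xi^2+(1-\beta x)q}{y}\ge yP(x). \label{xprime}
\end{equation}
Since $w_x\le0$, this gives $W'\le yG^2(-2xw+Pw_x)=-yG^2$, as claimed.

Integrate Eq.~(\ref{mono}) and use $\beta G^2/2\le W\le F(\beta)$:
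\begin{equation}
\int_0^\ell yG^2d\lambda\le F(\beta)-\frac\beta2G(\ell)^2 .
\end{equation}
Averaging over rays, with $A'=A\langle G(\ell)^2\rangle$, yields Eq.~(\ref{best}).

To compare with FMW, note that $P\le1+t^2$ and $(1-\beta t)/P\le1/(1+t^2)$ on $[0,1/\beta]$. Equation~(\ref{wint}) then gives
\begin{equation}
F(\beta)-\frac\beta2\le\int_0^{1/\beta}\frac{dt}{(1+t^2)^2}<\min\left(\frac\pi4,\frac1\beta\right).
\end{equation}
The first entry of the minimum gives $C<\frac18(\sqrt{\pi\alpha}+\gamma/\pi)<\frac12C_{\rm FMW}$. The second, at $\gamma=2\pi$, gives
\begin{equation}
S\le\frac{A-A'}{4}+\frac{\alpha A}{2\pi}.
\end{equation}
So, given (\ref{D}), the initial conditions of Refs.~\cite{BFM,ST} can be dropped at a cost of at most $\alpha A/2\pi$.

\subsection{The extremal flow}

Fix $x_1>1/\beta$. Choose a smooth function $f(x)\ge1$ that equals $1$ for $x\le1/\beta$ and satisfies $x_1^2+f(x_1)(1-\beta x_1)<0$. Solve
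\begin{equation}
\frac{dx}{d\tau}=x^2+f(x)(1-\beta x),\quad \frac{dG}{d\tau}=-xG,\quad \frac{dy}{d\tau}=\beta f(x)\,y,\quad \frac{d\lambda}{d\tau}=\frac1y,
\end{equation}
starting from $x=\lambda=0$ and $G=y=1$. The variable $x$ reaches $1/\beta$ at $\tau=\tau_*$ and never reaches $x_1$, so the solution exists for all $\tau\ge0$. Differentiation gives $\xi=xy$, $q=fy^2$ and $y'=\beta q$. Both (\ref{D}) and (\ref{Gr}) therefore hold with $T=q/4\pi$.

For $\tau\le\tau_*$, Eqs.~(\ref{mono}) and (\ref{xprime}) are equalities. This stage contributes $F(\beta)-\beta G_*^2/2$ to $\int yG^2d\lambda=\int G^2d\tau$, where $G_*=G(\tau_*)$. Afterwards $G\ge G_*e^{-x_1(\tau-\tau_*)}$, so the remainder contributes at least $G_*^2/2x_1$. The total tends to $F(\beta)$ as $x_1\to1/\beta$.

Stop at a large finite $\tau$, and multiply $y$ by a constant slightly less than one. This changes the integral as little as we please and makes both conditions strict. The lemma in the Appendix then realizes the profile in a space-time with all the required properties. This completes the proof of Theorem~\ref{t2}.

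\section{From the Flow to the Whole History}

We now prove the bounds in Theorem~\ref{t3}. The idea of cutting a past light cone at its largest section is Bousso's \cite{Bousso}; see also Ref.~\cite{BFL}.

The future boundary of $D$ lies in $\partial J^-(E)$. This is an achronal Lipschitz hypersurface, generated by null geodesics from $E$ that have no conjugate points before their endpoints \cite{Wald}. The endpoints have measure zero in it, since there is one on each ray. Gauss's theorem, used as in Ref.~\cite{Smoot}, gives
\begin{equation}
S_{\rm hist}=\int d\Omega\int s\,r^2\,d\lambda .
\end{equation}
On each ray $r''=-qr$. Cut the ray at a point where $r=r_*$, and orient both pieces away from the cut. One piece may be empty. On each nonempty piece, $G=r/r_*$ satisfies Eq.~(\ref{ray}). The pieces form a family of the kind considered in Sec.~\ref{focus}, with $dA=r_*^2d\Omega$ and total initial area $2A_H$. Theorem~\ref{t1} gives Eq.~(\ref{hist}). Condition (\ref{Gr}) does not depend on orientation, so Theorem~\ref{t2} gives $S_{\rm hist}\le2CA_H$.

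In a Friedmann universe with scale factor $a$, curvature $k$ and Hubble rate $H\ge0$, the radius of the cone obeys $-dr/dt=-Hr\pm\sqrt{1-kr^2/a^2}$. At $r=r_*$ the left side is nonnegative. Hence $(H^2+k/a^2)r_*^2\le1$, and the Friedmann equation gives $r_*^2\le3/(8\pi\rho)\le3/\Lambda$. Thus $A_H\le12\pi/\Lambda$ for every $E$. The last assertion of Theorem~\ref{t3} is proved in Sec.~\ref{future}.

\section{Toy Model}\label{toy}

Take a flat Friedmann universe with $a=e^N$, and let $\Sigma_0$ be the slice $N=N_0$. We specify the universe through the radius $R(N)$ of its event horizon, by setting
\begin{equation}
H=\frac1{R-R_N},\qquad \epsilon=-\frac{d\ln H}{dN},\qquad \sigma=H\sqrt{\frac{\alpha\epsilon}{4\pi}},
\end{equation}
where $R_N=dR/dN$. The entropy current is $\sigma$ times the comoving velocity. The Einstein equation gives $\rho=3H^2/8\pi$ and $\rho+p=\epsilon H^2/4\pi$. Condition (\ref{D}) therefore holds with equality for every null vector. We use two choices:
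\begin{align}
{\rm (a)}&\quad R=R_0N^{1/4}, & N_0&=1, & \epsilon&=\frac1{4N}\,\frac{4N+3}{4N-1};\\
{\rm (b)}&\quad R=R_0e^{-1/N}, & N_0&=2, & \epsilon&=\frac1{N^2}+\frac2{N^3-N}.
\end{align}
In both, $0<\epsilon\le7/12$ and $d\ln\epsilon/dN\ge-7/3$ for $N\ge N_0$. The expansion accelerates and the dominant energy condition holds. So does the second law, because
\begin{equation}
\frac{d\ln(\sigma a^3)}{dN}=3-\epsilon+\frac12\frac{d\ln\epsilon}{dN}>0 .
\end{equation}
At late times model (a) has $\ln a\propto t^{4/5}$, a case of Barrow's intermediate inflation \cite{Barrow}.

The comoving radius of a past light cone obeys $d\chi/dN=-e^{-N}/H=d(Re^{-N})/dN$. For each $M>N_0$ there is therefore a cone with areal radius
\begin{equation}
r(N)=R(N)-R_N(M)\,e^{N-M}.
\end{equation}
Since $Re^{-N}$ decreases to zero, this cone has a vertex $E$ at a finite $N>M$. Its apparent horizon is at $N=M$, where $r=1/H$. The same monotonicity gives
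\begin{equation}
1-\frac{R_N(M)}{R(M)}\le\frac{r(N)}{R(N)}\le1\qquad(N_0\le N\le M). \label{ratio}
\end{equation}
Let $L$ be the light-sheet that runs from the apparent horizon back to $\Sigma_0$. The affine element is $d\lambda=a\,|dt|$, and $s=\sigma/a$. Hence
\begin{equation}
S=\sqrt{4\pi\alpha}\int_{N_0}^Mr^2\sqrt\epsilon\,dN,\qquad
z=\frac1{r(M)^4}\left(\int_{N_0}^M2r^2\sqrt\epsilon\,dN\right)^2. \label{Stoy}
\end{equation}

\subsection{Saturating the mean bound}

In model (a), Eq.~(\ref{ratio}) gives $r/R=1+O(1/M)$ uniformly on $L$. Also
\begin{equation}
2R^2\sqrt\epsilon=R_0^2\sqrt{\frac{4N+3}{4N-1}}=R_0^2\left(1+\frac1{2N}+O(N^{-2})\right).
\end{equation}
As $M\to\infty$, therefore,
\begin{equation}
z=\frac{\left(M+\frac12\ln M+O(1)\right)^2}{M}\left(1+O(1/M)\right)=M+\ln M+O(1).
\end{equation}
Write $\asymp$ for equality up to factors bounded above and below independently of $M$. We have $S\asymp M$, and
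\begin{equation}
\int_Ld\mu=\int_1^M\frac{4\pi r^2e^N}{H}\,dN\asymp M^{3/4}e^M,\qquad
\int_Ls^2d\mu=\alpha\int_1^Mr^2H\epsilon\,e^{-N}dN\asymp1 .
\end{equation}
It follows that $\ln\kappa=M-\frac54\ln M+O(1)$, and so
\begin{equation}
Z(\kappa)=M-\tfrac54\ln M+\tfrac94\ln M+O(1)=z+O(1).
\end{equation}
This completes the proof of Theorem~\ref{t1}.

\subsection{A future that does not fit}\label{future}

In model (b), $H$ decreases to $1/R_0$. Thus $\rho>\Lambda/8\pi$ with $\Lambda=3/R_0^2$, and $A_H\le12\pi/\Lambda$ for all time. On the other hand $\sqrt\epsilon\ge1/N$, and Eq.~(\ref{ratio}) gives $r\ge\frac34e^{-1/2}R_0$ on $L$. By Eq.~(\ref{Stoy}), $S$ grows at least like $\ln M$. Since $S_{\rm hist}\ge S$, the entropy of the history diverges as $E$ moves into the future. This completes the proof of Theorem~\ref{t3}.

\section{Discussion}

For a fluid, the holographic bound follows from thermodynamics and focusing alone, up to the square root of a logarithm. The gradient condition serves to remove that factor, and Eq.~(\ref{F}) gives exactly what it achieves.

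The results give a definite answer to the counting part of Smoot's conjecture in the hydrodynamic regime. The matter entropy of the past fits within the horizon entropy $A_H/4$ whenever $\alpha Z(\kappa)\le\pi/4$, with no symmetry assumed. It fits at all times if the gradient condition holds with $C\le1/8$. Acceleration, the second law and the density condition do not ensure this by themselves.

These are statements about capacity. We have not constructed a map that encodes histories on the horizon, and we have not counted gravitational entropy or allowed violations of the null energy condition. We do not claim that the factor of two in Theorem~\ref{t3} is optimal. Our examples prove optimality under the stated hypotheses, but their matter is not derived from a microscopic model. Indeed, for small $\alpha$ model (a) first exceeds $A/4$ near $N=\pi/\alpha$. By then its temperature $(\rho+p)/\sigma$ has fallen to about $H/4\pi$, below the horizon temperature $H/2\pi$ \cite{GH}, and a classical fluid description should no longer be trusted.

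\appendix
\section{Building a Space-Time Around a Light-Sheet}

\begin{lemma}
Let $G$ and $s$ be smooth positive functions on $[0,\ell]$, with $G(0)=1$ and $G'(0)\le0$. Put $T=-G''/(4\pi G)$, and suppose that $s^2<\alpha T$ and $|s'|<\gamma T$. Then $G$ and $s$ are the profiles of a spherical light-sheet in a smooth space-time that obeys the dominant energy condition. This space-time carries a conserved, future-directed timelike entropy current that satisfies (\ref{D}) and (\ref{Gr}) for every null vector.
\end{lemma}

\noindent\emph{Proof.} Extend $G$ and $s$ smoothly to a slightly larger interval. For a constant $b>0$ to be chosen, consider the metric
\begin{equation}
-2\,du\,dv+r^2d\Omega^2,\qquad r=G(v)\cos bu,
\end{equation}
near $L=\{u=0,\ 0\le v\le\ell\}$. The vector $k=\partial_v$ is affinely parametrized, and $L$ is a light-sheet with area factor $G^2$. Define $T_{ab}$ by the Einstein equation. Its nonzero components are
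\begin{equation}
T_{vv}=-\frac{r_{vv}}{4\pi r},\quad T_{uu}=-\frac{r_{uu}}{4\pi r},\quad
T_{uv}=\frac{1+2r_ur_v+2rr_{uv}}{8\pi r^2},\quad T^\vartheta{}_\vartheta=T^\varphi{}_\varphi=-\frac{r_{uv}}{4\pi r}.
\end{equation}
On $L$ these are $T$, $b^2/4\pi$, $1/(8\pi G^2)$ and $0$, respectively. A nonzero future-directed causal vector $X$ has $X^u,X^v\ge0$, not both zero. Hence $T_{ab}X^aY^b>0$ on $L$ for any two such vectors. This is a strict form of the dominant energy condition.

Take the current with components
\begin{equation}
s^u=\frac{G(v)^2s(v)}{r^2},\qquad s^v=\frac1{r^2}.
\end{equation}
It is timelike and future-directed. It is conserved, because $\partial_u(r^2s^u)+\partial_v(r^2s^v)=0$. On $L$ it has $-s_ak^a=s(v)$. The metric, the current and their first derivatives on $L$ do not depend on $b$.

Normalize future-directed null vectors $n$ by $n^u+n^v=1$. Over $L$ they form a compact set, and $n^u=0$ only for $n=k$. We need
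\begin{equation}
(s_an^a)^2<\alpha\,T_{ab}n^an^b,\qquad |n^an^b\nabla_as_b|<\gamma\,T_{ab}n^an^b. \label{strict}
\end{equation}
On $L$ the left sides are bounded and independent of $b$. The quantity $T_{ab}n^an^b$ is $b^2(n^u)^2/4\pi$ plus nonnegative terms independent of $b$. By hypothesis, (\ref{strict}) holds at $n=k$. By compactness there is a $\delta>0$ such that it holds for $n^u\le\delta$, whatever the value of $b$. For $n^u\ge\delta$ it holds once $b$ is large enough.

Fix such a $b$. All the required inequalities are now strict on compact sets of directions over $L$, so they persist in a neighborhood of $L$. That neighborhood is the required space-time. \hfill$\square$

\medskip
Multiplying the metric by a constant, with $s_a$ held fixed, preserves all the hypotheses and the ratio $S/A$. The examples can therefore be made arbitrarily large and weakly curved.

\end{document}
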